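\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Mean-Convex Singularities]{Singularities of Mean-Convex Flow\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of White's theorem on the mean curvature flow of a closed mean convex hypersurface in $\RR^n$: the singular set has dimension at most $n-2$, the surface is asymptotically convex at every singularity, and only shrinking spheres and cylinders occur as tangent flows. The main step is a maximum principle argument that takes the place of the Brakke--White local regularity theorem.
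\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded domain whose boundary is smooth and has nonnegative mean curvature. The level set flow $t\mapsto M_t$ of $\partial\Omega$ passes each point $x\in\overline\Omega$ exactly once, at the {\bf arrival time} $u(x)$. White proved three facts about the singularities of this flow:
\begin{enumerate}
\item they form a set of dimension at most $n-2$;
\item at each of them, the ratio $\kappa_1/h$ of the least principal curvature to the mean curvature has nonnegative lower limit;
\item their tangent flows are shrinking spheres or cylinders.
\end{enumerate}
The first is from \cite{W00}. The other two were obtained in \cite{W03} for $n\le7$, and for all $n$ at the first singular time (see also Huisken and Sinestrari \cite{HS}). The general case is \cite[Theorem~3]{W15}, whose proof builds on both earlier papers.

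The simplest proof we know of is that of Haslhofer and Kleiner \cite{HK}. They extend Andrews' noncollapsing theorem \cite{A} to weak flows by elliptic regularization. They then derive a curvature estimate from one-sided area minimization and the local regularity theorem \cite{W05}, and deduce (2) from the strong maximum principle. For (1) and (3) they prove a global convergence theorem and a structure theorem for ancient weak flows.

In this paper we prove all three statements (theorem~\ref{main}) by a shorter route. We keep from \cite{HK} the plan of passing from noncollapsing to a curvature estimate and then to convexity. There are three simplifications.

First, the curvature estimate comes from the maximum principle. Theorem~\ref{tilt} says that if the normal is close to a fixed direction wherever the curvature is not large, then it is close to that direction everywhere in a smaller region. Its proof is one computation at a maximum point, and it replaces both one-sided minimization and the local regularity theorem. We have not found this statement in the literature.

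Second, we approximate $M_t\times\RR$ by flows of periodic graphs with explicit initial data. Unlike the translators of elliptic regularization, they have no boundary. Thus the maximum principle needs only an estimate at time $0$, and Taylor's formula provides it.

Third, the curvature estimate shows that $u$ is $C^{1,1}$ before anything is known about the singularities. Blow-ups are then $C^1$ limits of functions, and at a fixed singular point they turn out to be quadratic forms. This gives (1) and (3) with no global convergence theorem, no theory of ancient flows, and no stratification.

Several ingredients have precedents. Graphs in one more dimension were used to study weak flows by Evans and Spruck \cite{ES} and by S\'aez and Schn\"urer \cite{SS}. Combining $h$ with another solution of the linearized flow goes back to Smoczyk \cite{Sm}; noncollapsing relative to such a solution appears in \cite{ALM} and \cite{L}. The cutoff argument in theorem~\ref{tilt} is in the tradition of Ecker and Huisken \cite{EH91}, and the statement resembles the directional monotonicity lemma for the obstacle problem (see \cite{C}). Colding and Minicozzi \cite{CM16} deduced that $u$ is $C^{1,1}$ from \cite{HK} and the structure of the singular set; we argue in the opposite order. Our proof of (2) is a scalar version of the argument in \cite{W03} and \cite{HK}.

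Apart from textbook material, we quote the Evans--Spruck characterization of $u$, the Ecker--Huisken theory of smooth graphs, Huisken's monotonicity formula for smooth flows, and the classification of smooth mean convex shrinkers. Each is stated where it is used. Noncollapsing is proved in the appendix. We do not treat the flows with boundary that are also considered in \cite{W15}.

\section{Jacobi Fields}

Consider a smooth mean curvature flow of hypersurfaces with position vector $\xx$ and unit normal $\nu$. Let $A=-D\nu$ be the shape operator and $h=\tr A$, so that the velocity is $h\nu$. We write $D$ for Euclidean derivatives, $\nabla$ and $\Delta$ for derivatives on the surface, and $P=\partial_t-\Delta$. The standard evolution equations \cite{H84} are
\begin{equation}\label{evolution}
P\xx=0,\qquad P\nu=|A|^2\nu,\qquad PA=|A|^2A.
\end{equation}
A function $Q$ with $PQ=|A|^2Q$ will be called a {\bf Jacobi field}. Thus $h$ is a Jacobi field, and so is $\nu\cdot\ee$ for any fixed vector $\ee$.

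If $Q$ is a positive Jacobi field, then $S=A/Q$ satisfies $PS=2\nabla\log Q\cdot\nabla S$. Hence, for a smooth $F:\RR\to\RR$, the function $\Phi=\tr F(S)$ satisfies
\begin{equation}\label{Phi}
P\Phi-2\nabla\log Q\cdot\nabla\Phi=-\sum_{i,j,k}c_{jk}\,(\nabla_iS_{jk})^2 .
\end{equation}
Here the frame diagonalizes $S$ at the point in question, and $c_{jk}$ is the divided difference of $F'$ at the $j$th and $k$th eigenvalues. If $F''>0$, then the right side is negative unless $\nabla S=0$.

\section{Periodic Graphs}\label{graphs}

In this section and in \S\ref{estimates}, assume that $\partial\Omega$ has strictly positive mean curvature. By \cite[\S7.3]{ES}, the arrival time is positive in $\Omega$ and is the unique viscosity solution in $C(\overline\Omega)$ of
\begin{equation}\label{arrival}
\tr D^2u-\frac{D^2u(Du,Du)}{|Du|^2}=-1
\end{equation}
that vanishes on $\partial\Omega$. Being a viscosity solution means the following. If $\varphi$ is smooth and $u-\varphi$ has a local maximum (minimum) at a point, then $\tr D^2\varphi-D^2\varphi(\eta,\eta)$ is $\ge-1$ ($\le-1$) there for some $|\eta|\le1$, with $\eta=D\varphi/|D\varphi|$ if $D\varphi\ne0$. It suffices to test strict extrema, and the notion is preserved by locally uniform limits.

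Choose a lattice in $\RR^n$ under which the translates of $\overline\Omega$ are disjoint. Let $\rho$ be a smooth periodic function that is positive on the translates of $\Omega$, is negative off their closures, and has $D\rho\ne0$ on their boundaries. For $0<\eps\le1$, let
\[
N_0=\{(x,z)\in\RR^n\times\RR:\ \rho(x)=\eps\sinh z\}.
\]
This is a smooth periodic graph over $\RR^n$, so its mean curvature flow $N_t$ is a smooth periodic graph for all $t\ge0$ \cite{EH89}. Let $\nu$ be the downward normal.

\begin{lemma}\label{balls}
There are $\Lambda,c,\delta>0$, independent of $\eps$, such that the Jacobi field
\[
Q=h-\Lambda\,\nu\cdot\ee_{n+1}
\]
satisfies $Q\ge c$ for all $t\ge0$, and such that for each $p\in N_t$ the two open balls of radius $\delta/Q(p)$ tangent to $N_t$ at $p$ are disjoint from $N_t$.
\end{lemma}

\begin{proof}
Let $G=\rho(x)-\eps\sinh z$. On $N_0$ we have
\[
\nu=DG/|DG|,\qquad G_z=-\sqrt{\rho^2+\eps^2},\qquad G_{zz}=-\rho.
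\]
So $|DG|$, $\nu$ and $h$ extend to continuous periodic functions of $(x,\eps)\in\RR^n\times[0,1]$, with $|DG|>0$. The nonnegative function $-\nu\cdot\ee_{n+1}$ vanishes only where $\eps=\rho(x)=0$, and there $h$ is the mean curvature of $\partial\Omega$. By compactness, $Q\ge c>0$ on $N_0$ if $\Lambda$ is large. The maximum principle preserves this bound.

On the slab $|\eps\sinh z|\le\max|\rho|$, which contains $N_0$, the Hessian of $G$ is bounded independently of $\eps$. By Taylor's formula,
\begin{equation}\label{initial}
|(q-p)\cdot\nu(p)|\le C|q-p|^2\qquad(p,q\in N_0)
\end{equation}
with $C$ independent of $\eps$. Now apply theorem~\ref{noncollapsing}.
\end{proof}

The graphs $N_t-\Lambda t\,\ee_{n+1}$ move downward with normal speed $Q\ge c$, so they foliate the region below $N_0$. Let $U^\eps$ be the smooth function on that region that equals $t$ on $N_t-\Lambda t\,\ee_{n+1}$. Then
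\begin{equation}\label{U}
DU^\eps=\frac\nu Q,\qquad
\tr D^2U^\eps-D^2U^\eps(\nu,\nu)=-\frac hQ=-1-\Lambda\,\partial_zU^\eps .
\end{equation}

\begin{lemma}\label{limit}
There are $\eps_j\to0$ such that the functions $U_j(x,z)=U^{\eps_j}(x,z+j)$ converge to $u(x)$ locally uniformly in $\Omega\times\RR$.
\end{lemma}

\begin{proof}
We have $|DU^\eps|\le1/c$, and $U^\eps=0$ on $N_0$. As $\eps\to0$, the region below $N_0$ eventually contains any compact subset of $\Omega\times\RR$, and every point of $\partial\Omega\times\RR$ is a limit of points of $N_0$. So a subsequence of the $U^\eps$ converges locally uniformly in $\Omega\times\RR$ to a Lipschitz function $U$ with
\[
0\le U(x,z)\le\dist(x,\partial\Omega)/c.
\]
Since $U$ is nonincreasing in $z$, its translates $U(x,z+j)$ converge locally uniformly to a function $\tilde u(x)$. A diagonal argument gives $\eps_j$ with $U_j\to\tilde u$.

If $\tilde u-\varphi$ has a strict local maximum at $x_0$, then $U_j-\varphi(x)-z^4$ has local maxima at points tending to $(x_0,0)$. At those points $\partial_zU_j\to0$, so \eqref{U} gives the viscosity inequality for $\varphi$, with $\eta$ a limit of the horizontal parts of $\nu$. Minima are handled in the same way. Thus $\tilde u$ solves \eqref{arrival} with zero boundary values, and so $\tilde u=u$.
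\end{proof}

\section{A Local Maximum Principle}

The next theorem is the heart of the proof. Under its hypothesis the curvature is large wherever the normal tilts, so at such points the reaction term in \eqref{evolution} outweighs the errors caused by a cutoff function. Here $\BB_r$ is the closed ball of radius $r$ about the origin of $\RR^{n+1}$.

\begin{theorem}\label{tilt}
There is a $K=K(n)$ with the following property. Let $t\in[-1,0]\mapsto N_t$ be a smooth, properly embedded mean curvature flow in $\RR^{n+1}$. Let $Q$ be a Jacobi field with $0<Q\le h+1$, and let $\ee$ be a unit vector. Suppose that $\nu\cdot\ee\ge\frac34$ at all points of the flow in $\BB_1\times[-1,0]$ where $Q\le K$. Then $\nu\cdot\ee\ge\frac34$ at all points of the flow in $\BB_{1/2}\times[-\frac14,0]$.
\end{theorem}

\begin{proof}
Fix a smooth function $\phi$ on spacetime, $0\le\phi\le1$, that vanishes on $\BB_{1/2}\times[-\frac14,0]$ and equals $1$ where $|\xx|\ge1$ or $t\le-1$. Along any flow, $|\nabla\phi|$ and $|P\phi|$ are at most $C(n)$, since $P\phi$ is the partial time derivative of $\phi$ minus the tangential trace of $D^2\phi$. Put
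\[
w=\nu\cdot\ee,\qquad s=\tfrac34-w,\qquad\psi=\max(s,0)^{3/2}.
\]
If the conclusion fails, then $\psi/Q-\phi^3$ has a positive maximum $m$ on the part of the flow in $\BB_1\times[-1,0]$. At the maximum point $s>0$, and therefore $Q>K$. We may assume $K\ge3$. Since $\psi\le(7/4)^{3/2}<3$, we get $\phi<1$, so the point is not on the parabolic boundary.

Let $g=\phi^3+m$. Then $\psi-gQ\le0$, with equality at our point. So at that point
\[
\psi=gQ,\qquad\nabla\psi=g\nabla Q+Q\nabla g,\qquad P\psi\ge P(gQ).
\]
Since $w$ and $Q$ are Jacobi fields, we have there
\begin{align*}
P\psi&=-\tfrac32s^{1/2}w\,|A|^2-\frac{|\nabla\psi|^2}{3\psi},\\
P(gQ)&=s^{3/2}|A|^2+Q\,Pg-\frac{2\nabla g\cdot\nabla\psi}g+\frac{2Q|\nabla g|^2}g .
\end{align*}
Also
\[
\frac{2\nabla g\cdot\nabla\psi}g\le\frac{|\nabla\psi|^2}{3\psi}+\frac{3Q|\nabla g|^2}g
\qquad\text{and}\qquad
\tfrac32w+s=\tfrac34+\tfrac12w\ge\tfrac14 .
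\]
Combining these gives
\[
\tfrac14s^{1/2}|A|^2\le Q\Big(\frac{|\nabla g|^2}g-Pg\Big)\le CQ\phi\le CQg^{1/3},
\]
where $C=C(n)$. But $s^{1/2}=(gQ)^{1/3}$ and $g>0$, so $|A|^2\le4CQ^{2/3}$. Hence
\[
(Q-1)^2\le h^2\le n|A|^2\le4nC\,Q^{2/3}.
\]
This bounds $Q$ in terms of $n$, and contradicts $Q>K$ if $K$ is large.
\end{proof}

\section{Derivative Estimates}\label{estimates}

We return to the graphs of \S\ref{graphs}. We use the interior estimates of Ecker and Huisken \cite[\S3]{EH91} in the following form: if a smooth, properly embedded flow in $\BB_{1/2}\times[-\frac14,0]$ is a graph in the direction $\ee$ with $\nu\cdot\ee\ge\frac34$, and passes through the spacetime origin, then $|\nabla^kA|\le C(n,k)$ at the origin for every $k\ge0$.

\begin{theorem}\label{curvature}
For each $t_0>0$ there are constants $C_k$, independent of $\eps$, such that $|\nabla^kA|\le C_kQ^{k+1}$ on $N_t$ for all $t\ge t_0$ and $k\ge0$.
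\end{theorem}

\begin{proof}
Let $R$ be a large constant, depending only on $n,\Lambda,c,\delta,t_0$. Move the given point to the spacetime origin and dilate parabolically by $R$ times the value of $Q$ there, a factor of at least $Rc$. We scale $Q$ and $\Lambda$ as curvatures, so the tangent balls of lemma~\ref{balls} still have radius $\delta/Q$. For large $R$, the new flow is defined for $t\ge-1$ and satisfies
\[
Q(0,0)=1/R,\qquad 0<Q\le h+1 .
\]

The function $f=RQ-1+|\xx|^2+2nt$ satisfies $Pf\ge0$, tends to $+\infty$ at spatial infinity, and vanishes at the spacetime origin. By the maximum principle, $f\le0$ at some $q\in N_{-1}$. Thus
\[
|q|^2\le2n+1,\qquad Q(q)\le(2n+1)/R.
\]
Let $\ee=\nu(q)$ and $r=\delta R/(2n+1)$. The open balls of radius $r$ about $q+r\ee$ and $q-r\ee$ lie below and above $N_{-1}$, respectively. By comparison with shrinking spheres, the concentric balls of radius $\sqrt{r^2-2n}$ lie below and above $N_t$ for all $t\in[-1,0]$. So there is a $\sigma=C(n)/r$ such that, for these $t$, a point $y\in\BB_3$ lies
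\begin{equation}\label{slab}
\text{strictly below $N_t$ if }(y-q)\cdot\ee>\sigma,\quad
\text{strictly above $N_t$ if }(y-q)\cdot\ee<-\sigma.
\end{equation}

Now let $K$ be as in theorem~\ref{tilt}, and let $p\in N_t\cap\BB_1$, $t\in[-1,0]$, be a point with $Q(p)\le K$. Put $a=\min(1,\delta/K)$. The closed ball of radius $a$ about $p+a\nu(p)$ has no point strictly above $N_t$, and it contains $y=p+a(\nu(p)-\ee)\in\BB_3$. Applying \eqref{slab} to $p$ and to $y$ gives
\[
a\,(1-\nu(p)\cdot\ee)=(p-y)\cdot\ee\le2\sigma .
\]
For large $R$, this implies $\nu(p)\cdot\ee\ge\frac34$.

By theorem~\ref{tilt}, $\nu\cdot\ee\ge\frac34$ throughout $\BB_{1/2}\times[-\frac14,0]$. Within $\BB_{1/2}$, a line in the direction $\ee$ can therefore cross $N_t$ only from above to below, and so at most once. The interior estimates now bound $|\nabla^kA|$ at the origin. Scaling back completes the proof.
\end{proof}

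\begin{corollary}\label{C11}
The arrival time $u$ is locally $C^{1,1}$ in $\Omega$, and it is smooth where $Du\ne0$. On each compact subset of $\Omega$,
\begin{equation}\label{bounds}
|D^ku|\le C_k|Du|^{2-k}\qquad(k\ge2)
\end{equation}
wherever $Du\ne0$. Furthermore, $U_j\to u$ smoothly on compact subsets of $\{Du\ne0\}\times\RR$.
\end{corollary}

\begin{proof}
Recall that $DU^\eps=\nu/Q$. Regard functions on the region below $N_0$ as functions on the flow. Then differentiation in the direction $\nu$ becomes the operator
\[
Q^{-1}(\partial_t+\Lambda\,\ee_{n+1}\cdot\nabla).
\]
By \eqref{evolution}, time derivatives of $\nu$ and $A$ can be expressed through spatial ones. Hence $D^kU^\eps$ is a universal polynomial expression in $\nu$, $Q^{-1}$, $\Lambda$ and the $\nabla^iA$, and it scales like length to the power $2-k$. Theorem~\ref{curvature} and the bound $Q\ge c$ give
\[
|D^kU^\eps|\le C_kQ^{k-2}=C_k|DU^\eps|^{2-k}\qquad\text{where }U^\eps\ge t_0 .
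\]
Since $u>0$ in $\Omega$, these bounds apply to $U_j$, for large $j$, on any compact subset of $\Omega\times\RR$. The case $k=2$ shows that $u$ is locally $C^{1,1}$ and that $U_j\to u$ in $C^1_{\rm loc}$. Where $Du\ne0$, all the derivatives of the $U_j$ are then locally bounded.
\end{proof}

\section{The Main Theorem}

Call $x\in\Omega$ {\bf regular} if $u$ is smooth near $x$ and $Du(x)\ne0$, and let $X$ be the set of all other points of $\Omega$. At a regular point we orient the level set by $\nu=Du/|Du|$. Its principal curvatures are denoted $\kappa_1\le\dots\le\kappa_{n-1}$, and by \eqref{arrival} their sum is $h=1/|Du|$. Parabolic dimension means Hausdorff dimension for the metric $\max\{|x-x'|,|t-t'|^{1/2}\}$.

\begin{theorem}[White]\label{main}
Let $\Omega\subset\RR^n$ be a bounded domain with smooth, mean convex boundary, and let $u$ be the arrival time of the flow of $\partial\Omega$.
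\begin{enumerate}[\upshape(1)]
\item The set $X$ is compact. Its Hausdorff dimension, and the parabolic dimension of $\{(x,u(x)):x\in X\}$, are at most $n-2$.
\item For each $p\in X$, we have $\liminf\kappa_1/h\ge0$ as $x\to p$ through regular points.
\item Each tangent flow at a point of $X$ is a shrinking sphere or cylinder of multiplicity one.
\end{enumerate}
\end{theorem}

\begin{proof}
The flow is smooth for a short time, and $h$ becomes positive at once by the strong maximum principle. The points swept out during that time are regular, so $X$ is a compact subset of $\Omega$. By restarting the flow, we may assume that $h>0$ on $\partial\Omega$. Corollary~\ref{C11} then shows that $X=\{Du=0\}$.

Fix $p\in X$. Suppose that $x_i\to p$, that $r_i\to0$, and that $|Du(x_i)|\le r_i$. Equation \eqref{arrival} and the bounds of corollary~\ref{C11} are invariant under the rescalings
\begin{equation}\label{blowup}
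v_i(x)=r_i^{-2}\big(u(x_i+r_ix)-u(x_i)\big).
\end{equation}
So a subsequence converges in $C^1_{\rm loc}(\RR^n)$ to a viscosity solution $v$ of \eqref{arrival} with Lipschitz gradient, and the convergence is smooth where $Dv\ne0$.

\medskip
{\bf Proof of (2).} On the regular set, $S=A/h$ is minus the tangential part of $D^2u$, so it is bounded near $p$. Fix $b>0$, and let
\[
\Phi=\tr e^{-bS},\qquad\ell=\limsup_{x\to p,\ x\notin X}\Phi(x)<\infty .
\]
Choose regular points $x_i\to p$ with $\Phi(x_i)\to\ell$, and take $r_i=|Du(x_i)|$ in \eqref{blowup}. Then $|Dv(0)|=1$, so near the origin the level sets of $v$ form a smooth mean curvature flow with $h>0$. On this flow $\Phi\le\ell$, with equality at the origin.

By \eqref{Phi} and the strong maximum principle, $\Phi$ is constant in a backward parabolic neighborhood of the origin. By \eqref{Phi} again, $\nabla S=0$ there. Thus the eigenspaces of $S$ are parallel, and a plane spanned by eigenvectors with different eigenvalues has sectional curvature zero. By the Gauss equation, either $\kappa_1=\kappa_{n-1}$ or $\kappa_1\kappa_{n-1}=0$. Since $\kappa_{n-1}>0$, in both cases $S\ge0$. Hence $\ell\le n-1$.

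Since $e^{-b\kappa_1/h}\le\Phi$, it follows that $\liminf\kappa_1/h\ge-b^{-1}\log(n-1)$ at $p$. Now let $b\to\infty$.

\medskip
{\bf Proof of (3).} Take $x_i=p$ in \eqref{blowup}, with arbitrary $r_i\to0$. Then $v_i$ is the arrival time of the flow dilated by $1/r_i$ about $(p,u(p))$.

\begin{claim}
Every subsequential limit has the form $v(x)=-|\pi x|^2/(2k)$, where $1\le k\le n-1$ and $\pi$ is the orthogonal projection onto a $(k+1)$-dimensional subspace.
\end{claim}

We may assume $p=0$. Let $T=u(0)$ and $\tau=T-t$. Let $N^j_t$ be the flow with $\eps=\eps_j$, translated down by $j$. Huisken's monotonicity formula (\cite{H90}; see \cite{EH89} for entire graphs) gives
\[
\int_0^T\!\!\int_{N^j_t}\Big(h+\frac{\xx\cdot\nu}{2\tau}\Big)^2\tau^{-n/2}e^{-|\xx|^2/4\tau}\,dt
\le T^{-n/2}\int_{N^j_0}e^{-|\xx|^2/4T}.
\]
The right side is bounded independently of $j$, because \eqref{initial} bounds the area of $N_0^j$ in every unit ball. By corollary~\ref{C11}, these flows converge smoothly to $M_t\times\RR$ in $(\Omega\setminus X)\times\RR$. Apply Fatou's lemma, integrate out $z$, and use the coarea formula with $h=1/|Du|$. The result is
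\[
\int_{\{u<T,\ Du\ne0\}}\frac{(2\tau+x\cdot Du)^2}{\tau^{(n+3)/2}\,|Du|}\,e^{-|x|^2/4\tau}\,dx<\infty,
\qquad\text{where }\tau=T-u .
\]
This integral is invariant under the rescaling \eqref{blowup}, and its part over a ball about $0$ tends to zero with the radius. So Fatou's lemma gives
\begin{equation}\label{euler}
x\cdot Dv=2v
\end{equation}
wherever $v<0$ and $Dv\ne0$.

A viscosity solution of \eqref{arrival} has no local minimum, as one sees by testing with a constant. Thus $\{v<0\}$ is nonempty and $\{Dv\ne0\}$ is dense. By continuity, \eqref{euler} holds on all of $\{v<0\}$. It follows that this set is a cone, on which $v$ is homogeneous of degree two and $Dv\ne0$. Therefore $\Sigma=\{v=-1\}$ is a nonempty, smooth, properly embedded hypersurface with
\[
h=-\tfrac12\,x\cdot\nu=1/|Dv|>0 .
\]

The surface $\Sigma$ meets each ray from the origin at most once. So the cone over $\Sigma\cap\{|x|\le L\}$ has volume $\frac1n\int|x\cdot\nu|\le CL^n$. Since $|x\cdot\nu|=2/|Dv|\ge1/(CL)$ on this part of $\Sigma$, its area is at most $CL^{n+1}$.

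We now use the classification of Huisken \cite{H93} and Colding and Minicozzi \cite[Theorem~0.17]{CM12}: a smooth, complete, connected, embedded hypersurface in $\RR^n$ with polynomial area growth and $h=-\frac12x\cdot\nu\ge0$ is a rotation of $\SS^k(\sqrt{2k})\times\RR^{n-1-k}$ for some $0\le k\le n-1$, where $k=0$ means a hyperplane. Apply this to one component of $\Sigma$. Since $h>0$, we have $k\ge1$. By homogeneity, $v=-|\pi x|^2/(2k)$ off the axis of this cylinder, and by continuity this holds everywhere. The claim is proved.

Since $v_i\to v$ locally uniformly, and smoothly off the axis, the surfaces $\{v_i=t\}$ converge for $t<0$ to $\{|\pi x|^2=-2kt\}$, locally smoothly and with multiplicity one. For $t=0$ they accumulate only on the axis, and for $t>0$ they leave every compact set. This is (3).

\medskip
{\bf Proof of (1).} We use a standard covering argument (compare \cite[\S3.4]{Si}). In the claim, the critical set of $v$ is a subspace of dimension at most $n-2$, and the convergence is in $C^1_{\rm loc}$. Fix $0<\theta<\frac12$. It follows that each $p\in X$ has a radius $r(p)>0$ such that, for $r\le r(p)$, the set $X\cap\{|x-p|\le r\}$ lies within $\theta r$ of some $(n-2)$-plane through $p$. The plane may depend on $r$.

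Let $X_i=\{p\in X:r(p)\ge1/i\}$. A subset of $X_i$ of diameter at most $r\le1/i$ is a union of at most $C(n)\theta^{2-n}$ sets of diameter at most $\theta r$. Iterating, we find
\[
\dim X_i\le n-2+\frac{\log C(n)}{\log(1/\theta)} .
\]
The same bound holds for $X=\bigcup_iX_i$. Letting $\theta\to0$ gives $\dim X\le n-2$.

Finally, $u$ is $C^{1,1}$ and $Du=0$ on $X$, so $|u(p)-u(q)|\le C|p-q|^2$ for nearby points $p,q\in X$. Thus $p\mapsto(p,u(p))$ is locally Lipschitz from $X$ to spacetime with the parabolic metric, and it cannot increase dimension.
\end{proof}

\appendix

\section{Noncollapsing}

The following is Andrews' theorem \cite{A}, in the form for Jacobi fields noted by Andrews, Langford and McCoy \cite{ALM}. We include the proof, since our surfaces are periodic rather than closed. The computation is the known one; see also \cite{B}.

\begin{theorem}\label{noncollapsing}
Let $t\in[0,\infty)\mapsto N_t$ be a smooth mean curvature flow of periodic graphs in $\RR^{n+1}$, and let $Q$ be a positive periodic Jacobi field. Suppose that
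\[
2\,|(q-p)\cdot\nu(p)|\le C\,Q(p)\,|q-p|^2
\]
for all $p,q\in N_0$. Then the same inequality holds on every $N_t$, with $C'=2\sqrt n\,C$ in place of $C$. Equivalently, the open tangent balls of radius $1/(C'Q)$ are disjoint from $N_t$.
\end{theorem}

\begin{proof}
Letting $q\to p$ shows that $|A|\le\sqrt n\,CQ$ on $N_0$. By \eqref{Phi} with $F(s)=s^2$, this persists for all time. Fix $\gamma>0$, and for $p,q\in N_t$ let
\[
\mu=C'e^{\gamma t}Q,\qquad d=q-p,\qquad Z=\tfrac12\mu(p)|d|^2-d\cdot\nu(p).
\]
It suffices to show that $Z>0$ for $p\ne q$. Indeed, we can then let $\gamma\to0$, and the argument applies equally to $-\nu$.

At time $0$, we have $Z>0$ for $p\ne q$. On a bounded time interval, $Z>0$ when $|d|$ is small and nonzero, because $\mu\ge2|A|$ and $\mu$ has a positive lower bound. Also $Z>0$ when $|d|$ is large. So if the assertion fails, then by periodicity there is a first time $t>0$ at which $Z=0$ for some $p\ne q$.

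At that time, the sphere of radius $1/\mu$ about $p+\nu/\mu$ is tangent to $N_t$ at both $p$ and $q$. Hence reflection in the hyperplane perpendicular to $\omega=d/|d|$ carries the tangent plane at $p$ to the tangent plane at $q$. Let $e_i$ be orthonormal principal directions at $p$, and put $\omega_i=\omega\cdot e_i$. The vectors $e_i'=e_i-2\omega_i\omega$ form an orthonormal basis of the tangent plane at $q$.

Let $\partial_i$ denote differentiation along the geodesic of $N_t\times N_t$ with velocity $(e_i,e_i')$, and let $\mathcal P=\partial_t-\sum_i\partial_i^2$. Then $\mathcal PZ\le0$ at our point. On a function of $p$ alone or of $q$ alone, $\mathcal P$ agrees with $P$. Thus
\[
\mathcal Pd=0,\qquad\partial_id=-2\omega_i\omega,\qquad
\mathcal P\nu=|A|^2\nu,\qquad\partial_i\nu=-\kappa_ie_i .
\]
Using the product rule and $d\cdot\nu=\frac12\mu|d|^2$, we obtain
\[
\mathcal PZ=\tfrac12|d|^2\big(P\mu-|A|^2\mu\big)
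+4\sum_i\omega_i\big(|d|\,\nabla_i\mu-(\mu-\kappa_i)\omega_i\big).
\]
The derivative of $Z$ with respect to $p$ alone vanishes, which gives $|d|\,\nabla_i\mu=2(\mu-\kappa_i)\omega_i$. Therefore
\[
\mathcal PZ=\tfrac12\gamma\mu|d|^2+4\sum_i(\mu-\kappa_i)\,\omega_i^2>0,
\]
a contradiction.
\end{proof}

\end{document}
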